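\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\C{\mathbb{C}}
\def\WW{\mathbb{W}}
\def\AA{\mathbb{A}}
\def\cL{\mathcal{L}}
\def\cK{\mathcal{K}}
\def\cP{\mathcal{P}}
\def\Om{\Omega^{\mathrm{ch}}}
\def\bQ{\bar{Q}}
\def\vac{|0\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{thm}{Theorem}[section]
\numberwithin{equation}{thm}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nolabel}[thm]{}

\begin{document}
\title[The Bonetti--Meneghelli--Rastelli conjecture for $G(m,1,n)$]{The chiral de Rham complex and the Bonetti--Meneghelli--Rastelli conjecture for $G(m,1,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonetti, Meneghelli and Rastelli conjectured that a complex reflection group $G\subset GL(V)$ labels a simple, finitely strongly generated $N=2$ vertex algebra with associated variety $(V\times V^*)/G$, contained in a $\beta\gamma$--$bc$ system of rank $\dim V$. We prove the conjecture for the groups $G(m,1,n)$, for all $m\ge2$ and $n\ge1$. We regard the free fields as the chiral de Rham complex of $V/G$ in its superfield formulation, and cut out the algebra by conditions along the reflecting hyperplanes.
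\end{abstract}
\maketitle

\section{Introduction}

In \cite{BMR}, Bonetti, Meneghelli and Rastelli proposed that every complex reflection group $G\subset GL(V)$, with degrees $d_1,\dots,d_n$, labels a simple $N=2$ vertex algebra $W_G$ of central charge $-3\sum(2d_l-1)$. It should be a subalgebra of $n$ copies of the $\beta\gamma$--$bc$ system. It should be strongly generated by finitely many multiplets, among them one for each generator of $\C[V\times V^*]^G$, and its associated variety should be $(V\times V^*)/G$. For crystallographic $G$ these are the expected chiral algebras of four--dimensional theories with $N\ge3$ supersymmetry.

In this paper we prove the conjecture, that is, all the properties (i)--(vii) of \cite[\S1.1]{BMR}, for the wreath products $G(m,1,n)=\mu_m^n\rtimes S_n$ with $m\ge2$ and $n\ge1$. The precise statement is Theorem \ref{main}. The family contains the Weyl groups of types $B$ and $C$, and the groups $G(3,1,n)$ and $G(4,1,n)$ of the S--fold theories with discrete torsion \cite{AT}.

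For $G=\mu_2$ the algebra is Adamovi\'c's realization of the $N=4$ algebra at $c=-9$ \cite{Ad}. Explicit generators are given in \cite{BMR} for cyclic and dihedral groups, for Coxeter groups of rank three, and for $G(3,1,2)$ (see also \cite{NT,GNPZ} in rank one). The closest earlier result is due to Arakawa, Kuwabara and M\"oller \cite{AKM}. They construct $W_{S_n}$ from a sheaf on the Hilbert scheme of the plane, and find its associated variety and free field realization. Strong generation in type $A$ is the subject of \cite{He}, and associated varieties for gauge theories are determined in \cite{ADS}. These results in arbitrary rank concern algebras coming from gauge theory. No such description is known for $G(m,1,n)$ with $m\ge3$, and to our knowledge no candidate for $W_G$ had been constructed for these groups when $n\ge3$.

Our starting point is the superfield formulation of the chiral de Rham complex \cite{MSV}, due to Ben-Zvi, Heluani and Szczesny \cite{BHS}. There the generators transform as functions and as vector fields, and everything else is produced by an odd derivation which does not depend on coordinates. The free fields of \cite{BMR} are the chiral de Rham complex of $V/G$, so we may compute with them in linear coordinates on $V$, or in coordinates adapted to one reflecting hyperplane. We define $W_G$ by asking that along each hyperplane it look like the algebra of a cyclic group. This is in the spirit of the residue construction of Hecke algebras \cite{GKV}.

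The difficulty is to show that this algebra is large enough. We write down one superfield, with symbol $\sum(x_ip_i)^2$, and use its modes to kill the obstructions to quantizing $\sum p_i^m$. Doing this for all $n$ at once gives strong generators. The associated variety is then found by bounding the decay of two--point functions.

Sections \ref{s2}--\ref{s4} fix notation on vertex algebras, the chiral de Rham complex and reflection groups. Section \ref{s5} treats cyclic groups, and Section \ref{s6} defines $W_G$. Section \ref{s7} constructs the generators for $G(m,1,n)$ and proves the theorem.

\section{Vertex superalgebras}\label{s2}

\begin{nolabel}
We follow \cite{Kac} and omit the prefix \emph{super}. We write $a'=Ta$, $a^{[k]}=T^ka/k!$ and $a\langle z\rangle=\sum_{k\ge0}a^{[k]}z^k$.

Let $\mathsf F^pW$ be the span of the vectors $a^1_{(-1-k_1)}\cdots a^r_{(-1-k_r)}\vac$ with $k_i\ge0$ and $\sum k_i\ge p$. By \cite{Li05}, $(\mathsf F^pW)_{(k)}W\subset\mathsf F^{p-k-1}W$, and $\gr^{\mathsf F}W$ is a commutative differential algebra generated by the Poisson algebra $R_W=W/\mathsf F^1W$. The \emph{associated variety} is $X_W=\Spec(R_W)_{\mathrm{red}}$.

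If $W$ is graded by a weight $w\ge0$, put $o(a)=a_{(w(a)-1)}$. On the weight zero part of a non-negatively graded module one has \cite{Zhu}
\begin{equation}\label{zhu}
o(a)o(b)=\sum_{i\ge0}\binom{w(a)}{i}o(a_{(i-1)}b),\qquad o(a')=-w(a)\,o(a).
\end{equation}
\end{nolabel}

\begin{lem}\label{decay}
Let $W$ be $\mathbb Z$--graded by a charge which is additive for all products, and let $R_W$ be finitely generated. Suppose that all homogeneous elements of nonzero charge vanish on an irreducible component $X_0$ of $X_W$. Then for $D\gg0$ there are no $g$ of charge $D$ and $b\in W$ with $g_{(D-1)}b=\vac$.
\end{lem}

\begin{proof}
Choose an even homogeneous $s\in W$ vanishing on the other components, and $\xi\in X_0$ with $\xi(s)\ne0$. Then $s$ has charge zero. Let $c\ge1$ bound the charges of homogeneous generators of $R_W$.

In $(\gr^{\mathsf F}W)[s^{-1}]$ the generators of positive charge are nilpotent, hence so are their derivatives. A nonzero monomial of degree $p$ therefore has boundedly many positive factors with fewer than $2c$ derivatives, and at most $p/2c$ other positive factors. Its charge is at most $C+p/2$ for a constant $C$. So if $D>2C$, then $s_{(-1)}^Ng\in\mathsf F^{D+1}W$ for large $N$, and $\xi\bigl((s_{(-1)}^Ng)_{(k)}W\bigr)=0$ for $k\le D-1$.

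If $g_{(D-1)}b=\vac$, there is a least $k_0$ with $\xi(g_{(k_0)}W)\ne0$, and $k_0\le D-1$. The identity
\[
(s_{(-1)}a)_{(k)}=\sum_{j\ge0}s_{(-1-j)}a_{(k+j)}+\sum_{j\ge0}a_{(k-1-j)}s_{(j)}
\]
gives by induction $\xi\circ(s_{(-1)}^Ng)_{(k)}=\xi(s)^N\,\xi\circ g_{(k)}$ for $k\le k_0$. This is a contradiction.
\end{proof}

\section{Chiral de Rham complex}\label{s3}

\begin{nolabel}
Let $U$ be smooth and affine, with \'etale coordinates $x_1,\dots,x_n$. Then $\Om(U)$ is generated by functions and by the superfields $x_i+\vartheta\theta_i$ and $\psi_i+\vartheta p_i$. As a vector space it is the free commutative $\C[U]$--algebra on the even variables $x_i^{[k+1]},p_i^{[k]}$ and the odd variables $\theta_i^{[k]},\psi_i^{[k]}$, $k\ge0$. Juxtaposition always denotes this commutative product. The field of a monomial is the fully normally ordered product of derivatives of the fields
\begin{align*}
x(z)&=x\langle z\rangle-\textstyle\sum z^{-k-1}\partial_{p^{[k]}},&
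p(z)&=p\langle z\rangle+\textstyle\sum z^{-k-1}\partial_{x^{[k]}},\\
\theta(z)&=\theta\langle z\rangle+\textstyle\sum z^{-k-1}\partial_{\psi^{[k]}},&
\psi(z)&=\psi\langle z\rangle+\textstyle\sum z^{-k-1}\partial_{\theta^{[k]}}.
\end{align*}

By \cite[\S4]{BHS}, $x_i$ transforms as a function, $\psi_i$ transforms as the vector field $\partial/\partial x_i$, and the odd derivation $S$ is independent of the coordinates. Give $\theta$ and $\psi$ \emph{fermion number} $1$ and $-1$. Then $S=Q+\bQ$ splits into two intrinsic derivations of square zero, with $[Q,\bQ]=T$:
\[
Qx=\theta,\quad Q\psi=p,\qquad\quad \bQ\theta=x',\quad\bQ p=\psi'.
\]
They vanish on the remaining generators, and they are also derivations of the commutative product.
\end{nolabel}

\begin{nolabel}
The \emph{order} of a monomial is its degree in the $p_i^{[k]}$ and $\psi_i^{[k]}$. The filtration $\Omega^{\le d}$ by order is intrinsic. For $a,b$ of orders $d,d'$, the vector $a_{(k)}b$ has order at most $d+d'$, and at most $d+d'-1$ if $k\ge0$. The component of highest order is the \emph{symbol}, and $\gr$ refers to this filtration. Symbols form a Poisson vertex algebra, in which only single contractions are kept.

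Let $U$ be open in a vector space $V$, with linear coordinates. Let $B(U)\subset\Om(U)$ be the subalgebra of vectors not involving the $\psi_i^{[0]}$. It is the joint kernel of the $\theta_{i(0)}$. We put $F(U)=\gr B(U)$, and call the elements of $F(V)$ \emph{polynomial}. For conical $U$ we use the bigrading $(e,w)$ given by
\[
x:(1,0),\qquad p:(0,1),\qquad\theta:(1,1),\qquad\psi:(0,0),\qquad T:(1,1).
\]
\emph{Homogeneous} refers to $e$, $w$ and the fermion number. Polynomial symbols have $e\ge0$, and those with $e=0$ are polynomials in the $p_i$. Their \emph{degree} is the total degree in all the variables.
\end{nolabel}

\begin{lem}\label{base}
Let $W\subset\Om(U)$ be a vertex subalgebra containing $O=\C[U]$, and let $O\to O'$ be \'etale. The vertex algebra $O'W$ generated by $O'$ and $W$ is $O'\otimes_OW$. Moreover $\gr(O'W)=O'\otimes_O\gr W$ and $R_{O'W}=O'\otimes_OR_W$.
\end{lem}

\begin{proof}
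By Taylor's formula, the modes of $f(x(z))$ are locally finite sums of multiplications by derivatives of $f$, composed with modes of the $x_i$. Conversely, multiplication by $f$ is expressed through modes of functions. The commutator of $a_{(k)}$, $a\in W$, with multiplication by $f$ is a finite sum of operators $(\partial^If)\,b_{(k')}$ with $b\in W$ and $k'<k$. The claims follow from these formulas and flatness.
\end{proof}

\section{Recollections on complex reflection groups}\label{s4}

\begin{nolabel}
We refer to \cite{LT}. Let $G\subset GL(V)$ be a complex reflection group, and let $\C[V]^G=\C[\beta_1,\dots,\beta_n]$ with $\deg\beta_l=d_l$. A \emph{mirror} is a reflecting hyperplane $H$. Its pointwise stabilizer $G_H$ is cyclic, of order $m_H$, and splits $V$ as a line plus $H$. This divides the variables into \emph{transversal} ones $x_H,p_H,\theta_H,\psi_H$ and \emph{parallel} ones.

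Let $V^\circ$ be the complement of all mirrors, let $U_H$ be the complement of the mirrors other than $H$, and put $H^\circ=H\cap U_H$. The Jacobian of $(\beta_l)$ is $\Jac=\prod x_H^{m_H-1}$, up to a constant. Stabilizers of points are generated by reflections, so $U_H/G_H\to V/G$ is \'etale.
\end{nolabel}

\begin{nolabel}\label{n2}
The algebra $\Om(V/G)$ is the $\beta\gamma$--$bc$ system on $\beta_l$, $b_l=Q\beta_l$, $c_l=\partial/\partial\beta_l$ and $\gamma_l=Qc_l$. Its $N=2$ structure in \cite{BMR} has central charge $-3\sum(2d_l-1)$ and is generated by
\begin{equation}\label{J}
J=\sum_l\bigl(d_l\beta_l\gamma_l+(d_l-1)b_lc_l\bigr)=\sum_ix_ip_i-T\log\Jac
\end{equation}
together with $QJ$, $\bQ J$ and $L=Q\bQ J$. To obtain the second expression, apply $Q$ to the Euler field $\sum d_l\beta_lc_l=\sum x_i\psi_i$, and subtract $\sum b_lc_l=\sum\theta_i\psi_i+T\log\Jac$. We have
\[
(QJ)_{(0)}=Q,\quad(\bQ J)_{(0)}=-\bQ,\quad L_{(0)}=-T,\quad L_{(1)}=-e,\quad J_{(0)}=e-w.
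\]
The conformal weight is $(e+w)/2$, and we call $e-w$ the \emph{charge}. Chiral fields have $w=0$, and antichiral fields have $e=0$.

Let $\cP:\Om(V/G)\to\C[\beta,\gamma]$ set fermions and derivatives to zero. We regard $\C[V\times V^*]^G$ as a Poisson subalgebra of $\C[\beta,\gamma]=\C[T^*(V/G)]$.
\end{nolabel}

\section{The cyclic case}\label{s5}

Let $G=\mu_m$ act on $\C$. Put $u=x^m$, $c=x^{1-m}\psi/m$ and $\gamma=Qc$. Then $J=xp-(m-1)x'/x$, $\bQ J=x\psi'$ and $L=xp'+\theta\psi'$. Let $K=mQ(uc)=xp+\theta\psi$, and define
\[
Y=m\,(K_{(-1)}-T)^{m-1}\gamma\ \in\ \Om(\C/\mu_m).
\]

\begin{lem}\label{Y}
The vector $Y$ lies in $B(\C^\times)$, is $N=2$ primary, and satisfies $QY=0$. Moreover
\begin{equation}\label{Y1}
Y\equiv p^m-m(m-1)p^{m-2}Q(\psi'/x)\mod\Omega^{\le m-2},
\end{equation}
and $o(Y)=x^{1-m}\partial_x^m\,x^{m-1}$ on $\C[x^{\pm1}]$.
\end{lem}

\begin{proof}
We have $T-K_{(-1)}=D-K$, where $K$ acts by multiplication and $D$ is a derivation. It kills $x$ and $\theta$, and $Da^{[k]}=(k+2)a^{[k+1]}$ for $a=p,\psi$. Put $\Sigma=t(xp\langle t\rangle+\theta\psi\langle t\rangle)$. Since $m\gamma=x^{-m}(K-m\theta\psi)$,
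\[
e^{t(D-K)}m\gamma=x^{-m}\bigl(\partial_t\Sigma-m\theta\,\partial_t(t\psi\langle t\rangle)\bigr)e^{-\Sigma}.
\]
Taking the coefficient of $t^{m-1}$ gives
\begin{equation}\label{Y2}
Y=(-1)^mm!\,[t^m]\,x^{-m}Z,\qquad Z=e^{-txp\langle t\rangle}\bigl(1+t^2\theta\,\psi'\langle t\rangle\bigr).
\end{equation}
This proves $Y\in B(\C^\times)$ and \eqref{Y1}. Also $QY=0$, because $QK=Q\gamma=0$.

All positive modes are generated by $Q$, $(\bQ J)_{(1)}$ and $J_{(1)}$. The operator $(\bQ J)_{(1)}$ acts on $Z$ as $-x\partial_\theta-\sum k\psi^{[k]}\partial_{p^{[k]}}$, which gives zero. The operator $(xp)_{(1)}$ acts on $x^{-m}Z$ as $-\sum p^{[k]}\partial_{p^{[k+1]}}-\partial_x\partial_p$, with eigenvalue $(1-m)t$. The field $x(z)$ acts on $Z$ as $x\langle z\rangle+tx/(z-t)$, which is $z/(z-t)$ times an invertible power series in $z,t$. So $(\log x)_{(0)}$ acts by $t$. Hence $J_{(1)}=(xp)_{(1)}+(m-1)(\log x)_{(0)}$ kills $Y$.

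Finally, $o(Y)$ is obtained from \eqref{Y2} by dropping the fermions and replacing $p\langle t\rangle$ by $\partial_x/(1+t)$, ordered to the right. It sends $x^s$ to
\[
(-1)^mm!\,[t^m](1+t)^{-s}\,x^{s-m}=s(s+1)\cdots(s+m-1)\,x^{s-m}.\qedhere
\]
\end{proof}

\begin{lem}\label{closed}
The normally ordered monomials in the derivatives of $u$, $Qu$, $Y$, $\bQ Y$, $J$, $QJ$, $\bQ J$, $L$ span a vertex algebra $W_m$.
\end{lem}

\begin{proof}
We show that the non-negative products of the generators lie in this span. This is clear if one factor is in the $N=2$ algebra, and $u$ and $Qu$ commute.

The following identity holds:
\begin{equation}\label{null}
u''+J_{(-1)}u'-mJ_{(-2)}u+mL_{(-1)}u+(\bQ J)_{(-1)}Qu=0.
\end{equation}
Indeed, with $a=x^{m-1}x^{[2]}$ and $b=(m-1)x^{m-2}x'^2$, we have
\begin{gather*}
u''=2ma+mb,\qquad J_{(-1)}u'=mux'p+ma,\qquad J_{(-2)}u=u(xp)'+(2-m)a+b,\\
L_{(-1)}u=u(xp'+\theta\psi')-ma,\qquad(\bQ J)_{(-1)}Qu=-mu\theta\psi'-ma.
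\end{gather*}
Apply the field of \eqref{null} to $Y$, and put $\phi=u(z)Y=\sum\phi_rz^r$. We have $u(z)TY=T\phi-\partial_z\phi$, $(Qu)(z)Y=Q\phi$ and $(Qu)(z)\bQ Y=\partial_z\phi-\bQ Q\phi$. Up to terms in which $N=2$ modes raising the conformal weight act on $\phi$, the result is $(\partial_z^2+z^{-1}\partial_z-m^2z^{-2})\phi=0$. So $(r^2-m^2)\phi_r$ lies in the $N=2$ module generated by the $\phi_{r'}$ with $r'<r$. By the grading, $\phi_r=0$ for $r<-m$ and $\phi_{-m}\in\C\vac$. Thus $\phi_r$ lies in the $N=2$ algebra for $r<m$. Applying $Q$ and $\bQ$ handles all products of $u,Qu$ with $Y,\bQ Y$.

Next, the symbol of a primary vector in $B(\C^\times)$ depends on $x$ and $p$ only. To see this, give $x^{[k]},p^{[k]},\theta^{[k]},\psi^{[k]}$ the levels $k,k,k+\frac12,k-\frac12$, and suppose that the highest level occurring is $\ell>0$. If $\ell$ is an integer, $J_{(\ell)}$ and $L_{(\ell+1)}$ act on the symbol as $x\partial_{x^{[\ell]}}-p\partial_{p^{[\ell]}}$ and $-(\ell+1)x\partial_{x^{[\ell]}}$. If $\ell=k-\frac12$, then $(QJ)_{(k)}$ and $(\bQ J)_{(k)}$ act as $p\partial_{\psi^{[k]}}$ and $-kx\partial_{\theta^{[k-1]}}$. In either case the two operators cannot both give zero.

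Suppose that some $Y_{(k)}Y$ or $(\bQ Y)_{(k)}Y$ with $k\ge0$ is nonzero. One of least conformal weight is primary, so it has fermion number zero and is of the form $Y_{(k)}Y$. It is killed by $Q$ and $(\bQ J)_{(1)}$, hence by $L_{(1)}=-e$. But it has $e=-k-1$. So these products vanish, and applying $\bQ$ gives $(\bQ Y)_{(k)}\bQ Y=0$.
\end{proof}

Let $F_m=F(\C)^{\mu_m}$ and $P_m=\gr W_m$. Let $\cL_m\subset P_m$ be the $\C[T]$--span of all $\varphi,Q\varphi,\bQ\varphi,Q\bQ\varphi$, where $\varphi\in\C[x,p]^{\mu_m}$ has no constant term.

\begin{lem}\label{symb}\hfill
\begin{enumerate}
\item $P_m\subset F_m$.
\item On $C_m=F_m/P_m$ we have $e\ge2$, and $u$ is locally nilpotent.
\item The elements of degree two in $P_m$ lie in $\cL_m$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Lemma \ref{closed}, $e\ge0$ on $W_m$. So $Y_{(0)}$, which lowers $e$, is locally nilpotent. On symbols it acts by $x^{[k]}\mapsto m(p^{m-1})^{[k]}$, which raises the order of any pole at $x=0$.

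(2) An invariant monomial with $e\le1$ is a power of $p^m$ times $1$, $xp$, $p\theta$, $p^{m-1}p'$ or $p^{m-1}\psi'$. The differential algebra $P_m[u^{-1}]$ contains $x'/x$, $\theta/x$, $xp$ and $x\psi'$, so it is $F_m[u^{-1}]$.

(3) Let $\sigma$ be homogeneous of degree two and order one. Write
\[
\sigma=\sum_kT^k(A_kp+B_k\psi'),
\]
with $A_k,B_k$ linear in the $x^{[j]},\theta^{[j]}$. The coefficients of the $\lambda$--brackets $\{\sigma_\lambda u\}$ and $\{\sigma_\lambda Qu\}$ lie in $\Om(\C/\mu_m)$, so they are linear in the $u^{[j]},Qu^{[j]}$. Among these, only $u,u',Qu$ are divisible by $x^{m-1}$.

Now $\{\sigma_\lambda u\}=mx^{m-1}\sum(-\lambda)^kA_k$, so $A_k\in\langle x,x',\theta\rangle$. Subtracting derivatives of $xp$, $Q(xp)$ and $\bQ Q(xp)$, we may assume $A_k=0$. Then $C(\lambda)=\{\sigma_\lambda\theta\}=\pm(\lambda+T)\sum(-\lambda)^kB_k$ determines $\sigma$, and its coefficients lie in $\langle x,x',\theta\rangle$. By homogeneity and divisibility by $\lambda+T$, it is a multiple of $\lambda^j(\lambda+T)x$. So $\sigma$ is a multiple of $T^j(x\psi')$.

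Other orders occur only for $m=2$. In order zero, $\sigma$ is a derivative of $u$ or $Qu$. In order two, $u_{(0)}$ maps the symbols of types $pp$ and $p\psi$ injectively to those of types $xp$ and $x\psi$. They are therefore derivatives of $p^2$ and $p\psi'$. Finally $Q$ maps type $\psi\psi$ injectively to $Q$--closed symbols of type $p\psi$, and there are none.
\end{proof}

\section{Gluing along the mirrors}\label{s6}

\begin{defn}
Let $G$ be any complex reflection group. For a mirror $H$, let $W_H\subset B(V^\circ)$ be the vertex algebra generated by $W_{m_H}\otimes B(H)$ and $\C[U_H]^{G_H}$. Put
\[
W_G=\Bigl(\bigcap_HW_H\Bigr)^G.
\]
\end{defn}

\begin{nolabel}\label{basic}
By Lemmas \ref{base} and \ref{symb}, $P_H=\gr W_H$ is the localization of $P_{m_H}\otimes F(H)$, and
\begin{equation}\label{quot}
F(U_H)^{G_H}/P_H=C_{m_H}\otimes F(H^\circ).
\end{equation}
Elements of $W_G$ are regular on $V/G$ in codimension one, so $W_G\subset\Om(V/G)$. The algebra $W_G$ is stable under $Q$ and $\bQ$. It contains $\C[V]^G$ and, by \eqref{J}, the current $J$.

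The symbols of $W_G$ are polynomial. Hence its conformal weight spaces are finite dimensional, and the one of weight zero is $\C\vac$. For $a\in W_G$ of fermion number zero, the component of order $w(a)$ depends only on $x,p$ and equals $\cP(a)$. So $\cP(W_G)\subset\C[V\times V^*]^G$.
\end{nolabel}

\begin{lem}\label{local}\hfill
\begin{enumerate}
\item Let $G'$ be the stabilizer of $x_0\in V$, with irreducible factors $G_1,\dots,G_r$. Let $U$ be the complement of the mirrors not containing $x_0$, and let $O'=\C[U]^{G'}$. Then
\[
O'W_G=O'\bigl(W_{G_1}\otimes\dots\otimes W_{G_r}\otimes B(V^{G'})\bigr).
\]
\item Let $0\ne g\in\C[V]^G$ have degree $D$, and let $\bar g\in\C[V^*]^G$ be its complex conjugate in unitary coordinates. If $a\in W_G$ is homogeneous with symbol $\bar g(p)$, then $a_{(D-1)}g$ and $g_{(D-1)}a$ are nonzero multiples of $\vac$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Each $W_H$ restricts to $B$ over $V^\circ$, and $G$ permutes the $W_H$. By Lemma \ref{base} they descend to a subsheaf of $\Om$ on the complement of a codimension two subset of $V/G$. Its direct image is quasi--coherent in the coordinates $\beta_l$, with global sections $W_G$. The group $G'$ defines the same sheaf on $U/G'$, which is \'etale over $V/G$. Both sides are the sections over $U/G'$.

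(2) By \eqref{zhu}, $o(W_m)$ is generated on $\C[x^{\pm1}]$ by $x^m$, $x\partial_x$ and $o(Y)$. By Lemma \ref{Y}, the operators $x_H^{m_H-1}o(W_H)\,x_H^{1-m_H}$ are then regular along $H$. So $\Jac\,o(a)\Jac^{-1}$ is a polynomial differential operator of order $D$ and degree $-D$. It must be $\bar g(\partial)$. Thus the constant $\kappa=o(a)g$ satisfies $\bar g(\partial)(g\Jac)=\kappa\Jac$. Pairing with $\Jac$ in the standard Hermitian form on polynomials gives $\kappa\|\Jac\|^2=\|g\Jac\|^2$. Skew--symmetry gives the claim for $g_{(D-1)}a$.
\end{proof}

\section{Superfields from traces}\label{s7}

\begin{nolabel}\label{coords}
From now on $G=G(m,1,n)$ acts on $V=\C^n$. Put $u_i=x_i^m$ and $y_i=x_ip_i$. Every mirror is conjugate to $H_1=\{x_1=0\}$ or to $H_{12}=\{x_1=x_2\}$. Near $H_{12}$ we use the variables
\[
x_{1,2}=X\pm x,\quad p_{1,2}=\tfrac12(P\pm p),\quad\theta_{1,2}=\Theta\pm\theta,\quad\psi_{1,2}=\tfrac12(\Psi\pm\psi).
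\]
For $g\in F_m$, let $\tr g$ be the sum over $i$ of $g$ written in the variables of index $i$. The traces generate $F(V)^G$. Given a basis of the positive degree part of $F_m$, the monomials with at most $n$ factors in its traces are linearly independent.
\end{nolabel}

\begin{lem}\label{traces}
A $G$--invariant symbol in $\bigcap_HP_H$ of degree at most $2n$ is a polynomial in traces of elements of $\cL_m$.
\end{lem}

\begin{proof}
For $g\in F_m$, let $\Delta g$ be the part of $g(1)+g(2)$ which is quadratic in the variables transversal to $H_{12}$. We claim that an element $g$ of positive degree lies in $\cL_m$ if and only if $\Delta g\in\cL_2\otimes F(\C)$. Necessity follows by applying $T,Q,\bQ$ to Taylor's formula.

For sufficiency, polarize $g$, and replace $T^k$ on its $j$-th argument by $\lambda_j^k$. The quadratic part of $\cL_2$ has no terms of type $\theta\theta$ or $\psi\psi$. Its terms of the other types depend only on $\lambda_1+\lambda_2$, except for the $xp'$ accompanying $\theta\psi'$. So a term of $g$ with a fermion depends only on the sum of all the $\lambda_j$, and is a derivative of $\varphi\theta$, $\varphi\psi'$ or $\varphi\theta\psi'$ with $\varphi\in\C[x,p]$. Remove these terms by subtracting an element of $\cL_m$. The bosonic remainder then also depends only on $\sum\lambda_j$, and lies in $\cL_m$.

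Extend a homogeneous basis of $\cL_m$ by elements $g_\alpha$ to a basis in positive degrees. Write the given symbol as a polynomial $\Gamma$ in the traces, and let $\Gamma_\alpha=\partial\Gamma/\partial(\tr g_\alpha)$. Every trace has degree at least two.

The part quadratic in the variables of index $1$ is, modulo $\cL_m$, the sum of the $g_\alpha\otimes\Gamma_\alpha$ with $\deg g_\alpha=2$. Here $\Gamma_\alpha$ has at most $n-1$ factors and is evaluated in $n-1$ variables. By Lemma \ref{symb}(3) these $\Gamma_\alpha$ vanish.

The other $\Gamma_\alpha$ have at most $n-2$ factors. Lemma \ref{symb}(3) at $H_{12}$ gives $\sum\Delta g_\alpha\cdot\Gamma_\alpha|_{H_{12}}\equiv0$ modulo $\cL_2$. Consider the terms with the largest number of traces over the indices $3,\dots,n$. The $\Delta g_\alpha$ are independent modulo $\cL_2\otimes F(\C)$ by the claim, so all $\Gamma_\alpha$ vanish.
\end{proof}

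\begin{defn}
Consider sequences $a=(a^{(n)})_{n\ge0}$ with $a^{(n)}\in B(V^\circ)^{G(m,1,n)}$. For a finite set $I$ of indices, write $a^I$ for $a^{(|I|)}$ in those variables, and put
\[
a_I=\sum_{I'\subset I}(-1)^{|I\setminus I'|}a^{I'}.
\]
Then $a^{(n)}=\sum_{I\subset\{1,\dots,n\}}a_I$. We call $a$ \emph{stable} if $a_I=0$ for large $|I|$. Stable sequences form a vertex algebra filtered by order. Let $\WW$ be the subalgebra of those with $a^{(n)}\in W_{G(m,1,n)}$ for all $n$. It contains $N=(n\vac)_n$, $\tr x^m$ and $J$. Let $\AA$ be the free commutative algebra on $N$ and $\tr\cL_m$.
\end{defn}

\begin{lem}\label{O}
The algebra $\WW$ contains a homogeneous element with symbol $\tr(xp)^2$.
\end{lem}

\begin{proof}
Let $J_i=y_i-(m-1)x_i'/x_i$ and $g_{ij}=(x_i\psi_i'-x_j\psi_j')/(u_i-u_j)$. Put
\begin{align*}
\sigma_{ij}&=-2(y_i+y_j)\,T\log(u_i-u_j)+2Q(u_i+u_j)\,g_{ij}-mQ\bigl((u_i+u_j)g_{ij}\bigr),\\
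\Phi&=\sum_iJ_{i(-1)}J_i+\sum_{i<j}\sigma_{ij}.
\end{align*}
This sequence is stable. We claim that $\Phi\in W_H+\Omega^{\le0}$ for every $H$. For $H_1$ this holds because $J_i\in W_H$ and $\sigma_{ij}\in P_H$.

Let $H=H_{12}$. Consider a $G_H$--invariant symbol of order one, with $w=2$ and fermion number zero, which is regular along $H$. Let $A,B,E$ be its coefficients of $x'p$, $xp'$, $\theta\psi'$, and put $\varepsilon=A-B+E$. All other transversal monomials which can occur lie in $P_2$. Since $(xp)'$ and $xp'+\theta\psi'$ lie in $P_2$, the symbol lies in $P_H$ if $\varepsilon=0$.

Modulo order zero, $J_{i(-1)}J_i=y_i^2+(3-2m)x_i'p_i-x_ip_i'$. We lift
\[
y_1^2+y_2^2=\tfrac12\bigl(X^2P^2+4XP\,xp+(xp)^2+X^2p^2+P^2x^2\bigr)
\]
to $W_H$ by means of the elements $J$, $J_{(-1)}J$, $Y$, $u$ of $W_2$. Modulo $P_H$, the order one part of this lift is
\begin{equation}\label{polar}
-2XP\,x'/x-X^2Q(\psi'/x).
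\end{equation}
Modulo $P_H$, the three terms of $\sigma_{12}$ are
\[
-2XP\frac{x'}x-2x'p,\qquad2X\Theta\frac{\psi'}x+2(m-1)\theta\psi',\qquad-X^2Q\Bigl(\frac{\psi'}x\Bigr)-2X\Theta\frac{\psi'}x.
\]
So the poles agree with \eqref{polar}. Including the terms $J_{i(-1)}J_i$ for $i=1,2$, we get $\varepsilon=(4-2m)-2+2(m-1)=0$.

For $j\ge3$, let $Ax_1'p_1+Bp_1'+E\theta_1\psi_1'$ be the terms of these three types in $\sigma_{1j}$. Then $\sigma_{1j}+\sigma_{2j}$ contributes $A-\partial B/\partial x_1+E$ to $\varepsilon$. The first two terms of $\sigma_{1j}$ give $\mp2mu_1/(u_1-u_j)$, and the $Q$--exact term gives zero. This proves the claim.

The remainder of order zero depends only on the $x_i^{[k]}$ and has $w=2$. On it $(QJ)_{(1)}$ acts as $\sum\theta_i^{[k]}\partial_{x_i^{[k+1]}}$, so $\bQ(QJ)_{(1)}$ acts by $2$. Hence $\Phi-\frac12\bQ(QJ)_{(1)}\Phi$ lies in every $W_H$. Its symbol is $\tr(xp)^2$.
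\end{proof}

\begin{nolabel}
Let $k\ge1$. A homogeneous stable sequence $a$ of order at most $d$ is a \emph{$(d,k)$--lift} of its component of order $d$ if $a^{(n)}\in W_H+\Omega^{\le d-k}$ for all $n$ and $H$. The component of order $d-k$ of the remainder defines the \emph{defect}
\[
\delta_H(a)\in F(V^\circ)/P_H.
\]
All defects vanish if and only if $a$ is a $(d,k+1)$--lift. For fixed $k$, lifts are closed under $T$, $Q$, $\bQ$ and all products. The defect obeys the Leibniz rule for the Poisson vertex operations on symbols.
\end{nolabel}

\begin{lem}\label{lifts}
Suppose that $\tr p^m$ has an $(m,k)$--lift.
\begin{enumerate}
\item The symbols admitting a $(d,k)$--lift are exactly the homogeneous elements of order $d$ in $\AA$. The symbols $\tr(xp)^j$ lift to $\WW$.
\item If $a$ is a $(d,k)$--lift of zero, then for each $n$ there is $\rho\in F(V^\circ)$ with $\delta_H(a)=\rho\bmod P_H$ for all $H$.
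\end{enumerate}
\end{lem}

\begin{proof}
(1) A symbol admitting a lift is stable and lies in every $P_H$. It is thus a polynomial in $N$ and traces, and Lemma \ref{traces} for large $n$ puts it in $\AA$.

Conversely, on symbols we have
\begin{equation}\label{half}
(Q\tr\varphi)_{(1)}\bQ\tr\chi=\tr(\varphi\circ\chi),\qquad\varphi\circ\chi=\partial_x\varphi\,\partial_p\chi.
\end{equation}
Up to a nonzero constant, composing with $(xp)^2$ on the appropriate side multiplies a monomial by $xp$. Also $x^m\circ x^{i+1}p=mx^{i+m}$ and $xp^{i+1}\circ p^m=mp^{i+m}$. So $xp$, $(xp)^2$, $x^m$ and $p^m$ generate all nonconstant invariant monomials, and the first two generate all $(xp)^j$. Now use Lemma \ref{O}.

(2) Subtract successively $(d',k)$--lifts with $d-k<d'<d$, until the order is at most $d-k$. This does not change the defects. Let $\rho$ be the component of order $d-k$ of what remains.
\end{proof}

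\begin{lem}\label{exist}
The symbol $\tr p^m$ lifts to $\WW$. Consequently $\gr\WW=\AA$.
\end{lem}

\begin{proof}
The symbol is its own $(m,1)$--lift, and an $(m,m+1)$--lift lies in $\WW$. So it suffices to correct an $(m,k)$--lift $a$ to an $(m,k+1)$--lift.

\emph{Step 1: removing the poles.} Fix $n$, and let $\cK$ be the cokernel of
\[
F(V^\circ)\longrightarrow\bigoplus_HF(V^\circ)/F(U_H).
\]
We show that the defects of $a$ have class zero in $\cK$. If $k=1$, formula \eqref{Y1} gives the polar part of $\delta_H(a)$ as
\[
(m_H-1)\,p_H^{-1}\,\partial_{p_H}(\tr p^m)\;Q(\psi_H'/x_H).
\]
This has no pole on any other mirror, so the class is zero.

Let $k\ge2$. Choose $(ml,k)$--lifts of $f_l=\tr p^{ml}$ for $l=1,\dots,n$, the first being $a$. Let $\delta f_l\in\cK$ be the classes of their defects. Define $\delta p_i\in\cK\otimes_{\C[p]}\C(p)$ by
\[
\delta f_l=\sum_i\frac{\partial f_l}{\partial p_i}\,\delta p_i.
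\]
Poles in $p$ occur only along the hyperplanes $p_H=0$. For $v\in H$, the element $\delta p_v$ has no pole along $p_H=0$, since $p_v$ is part of an \'etale coordinate system on $V^*/G$ there.

By Lemma \ref{lifts}(2), $\{(\delta f_l)_\lambda f_{l'}\}+\{f_{l\,\lambda}\,\delta f_{l'}\}=0$. By the Leibniz rule the same holds for the $p_i$. In particular
\[
\partial_v(\delta p_H)=-(\delta p_v)_{(0)}p_H\qquad(v\in H)
\]
has no pole along $p_H=0$, where $\partial_v$ differentiates in $x$.

The Cousin complex of $V$ is exact \cite[Ch.~IV]{Ha}. So $\cK$ embeds, coefficientwise, into the sum of the local cohomology modules $H^2_Z(\mathcal O_{V,Z})$ over the codimension two intersections $Z$ of mirrors. For each $Z$ there is $v\in H\setminus Z$, and $\partial_v$ is injective on $H^2_Z(\mathcal O_{V,Z})$. Hence $\delta p_H$ has no pole along $p_H=0$ either. The $\delta p_i$ are therefore polynomial in $p$. They have order $1-k<0$, so they vanish.

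Thus there is $r^{(n)}$ of order $m-k$ such that the defects of $a^{(n)}-r^{(n)}$ are regular along their mirrors. We take it $G$--invariant and homogeneous, with $e=0$ and $w=m$.

The sequence $r$ is stable. Indeed, let $|I|$ be large, and let $H$ be a mirror involving the indices $I_H\subset I$. Take the alternating sum of the $(a-r)^{I'}$ over $I_H\subset I'\subset I$. The terms from $a$ cancel, so $\sum_{I_0\subset I_H}r_{I\setminus I_0}$ is regular along $H$. The terms with $I_0\ne\emptyset$ are regular there anyway. Hence $r_I$ is polynomial. It has $e=0$ and order less than $w$, so it is zero. Replace $a$ by $a-r$.

\emph{Step 2: the regular defects vanish.} By \eqref{quot}, $\delta_H(a)$ now lies in $C\otimes F(H^\circ)$, where $C=C_{m_H}$, and it has $e=0$. Call the elements of $C\otimes F(H)$ polynomial. Call the parallel variables other than the undifferentiated $x$ and $p$ \emph{jets}. By Lemma \ref{symb}(2), a polynomial element with $e\le1$ is zero, and one with $e=2$ contains no jets.

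For $f\in y\,\C[y]$, lift $\tr f(xp)$ to $\Phi_f\in\WW$. Let $\Lambda_f$ be the action of $-(Q\bQ\Phi_f)_{(1)}$ on symbols. It kills $\tr p^m$. By Lemma \ref{lifts}(2), the $\Lambda_f\delta_H(a)$ all come from a single $\rho$. This $\rho$ is regular along every mirror, so $\Lambda_f\delta_H(a)$ is polynomial.

Suppose $\delta_H(a)\ne0$. Take its component of lowest degree in $C$, and within it the component $\delta$ of lowest degree in the jets. The operator $\Lambda_f$ respects this lexicographic filtration. So its leading part $\Lambda^0_f$ sends $\delta$ to a polynomial element.

In one variable, $Q\bQ\varphi=\varphi_pp'+\varphi_{xp}\theta\psi'$. Up to terms raising the degree in the jets, $-(Q\bQ\varphi)_{(1)}$ acts as
\begin{equation}\label{lin}
\varphi_p\,\partial_x+\varphi_{xp}\,\mathsf n+\varphi_{pp}\,\nu,\qquad\mathsf n=e-x\partial_x,\quad\nu=\sum_{k\ge1}p^{[k]}\partial_{x^{[k]}}.
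\end{equation}
So an index $i$ not involved in $H$ contributes $f'(y_i)e_i+f''(y_i)M_i$ to $\Lambda_f^0$. Here $e_i$ is the $e$--degree in the variables of index $i$, and $M_i=y_i\mathsf n_i+x_i^2\nu_i$. Let $e_\perp\ge2$ be the $e$--degree in $C$.

Let $H=H_{12}$ and $y_0=XP/2$. Up to transversal degree four,
\[
f(y_1)+f(y_2)=2f(y_0)+f'(y_0)\,xp+\tfrac14f''(y_0)(Xp+xP)^2.
\]
By \eqref{lin}, the indices $1,2$ contribute $f'(y_0)(e_X+e_\perp)+f''(y_0)M_0$, where
\[
M_0=y_0(\mathsf n_X+e_\perp)+\tfrac12X^2\Bigl(\nu_X+\sum_{k\ge0}p^{[k]}\partial_{x^{[k]}}\Bigr).
\]
By Hermite interpolation at $y_0,y_3,\dots,y_n$, the element $M_0\delta$ becomes polynomial after multiplication by differences of these nodes. The differences are prime to all denominators, which depend only on $X$ and the $x_i$. So $M_0\delta$ is polynomial. It has $e=1$, hence it is zero. But $\mathsf n_X+e_\perp\ge2$, and the second summand of $M_0$ lowers this degree. So $M_0$ is injective, a contradiction.

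Let $H=H_1$. The index $1$ contributes $f'(0)e_\perp$. Taking $f'(y)=yg(y)$ gives
\[
\Lambda^0_f=\sum_{i\ge2}\bigl(g(y_i)(y_ie_i+M_i)+g'(y_i)\,y_iM_i\bigr).
\]
Interpolation shows that $(y_ie_i+M_i)\delta$ and $y_iM_i\delta$ are polynomial. The first has $e=1$ and vanishes. The second then equals $-y_i^2e_i\delta$ and has $e=2$, so it contains no jets. Since $e_\perp\delta=-\sum e_i\delta$, the element $\delta$ contains no jets. Then $M_i\delta=0$, so $e_i\delta=0$ and $e_\perp\delta=0$. This is again a contradiction.
\end{proof}

\begin{thm}\label{main}
Let $G=G(m,1,n)$ with $m\ge2$ and $n\ge1$.
\begin{enumerate}
\item $W_G$ is an $N=2$ subalgebra of the $\beta\gamma$--$bc$ system $\Om(V/G)$, of central charge $-3\sum_{l=1}^n(2ml-1)$, and $\cP(W_G)=\C[V\times V^*]^G$.
\item $W_G$ is strongly generated by finitely many $\mathfrak{osp}(2|2)$ multiplets, one for each element of a minimal generating set of $\C[V\times V^*]^G$, with the same bidegree. The invariant $\sum x_ip_i$ gives the $N=2$ algebra. The short multiplets form $n$ chiral--antichiral pairs, of conformal weights $ml/2$ for $l=1,\dots,n$.
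\item $W_G$ is simple.
\item $\cP$ induces a Poisson isomorphism $(R_{W_G})_{\mathrm{red}}\cong\C[V\times V^*]^G$. In particular $X_{W_G}=(V\times V^*)/G$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) This follows from \ref{n2}, \ref{basic} and Lemma \ref{exist}.

Let $W\subset W_G$ be the image of $\WW$ under $a\mapsto a^{(n)}$. We prove (2) and (3) for $W$, and then show that $W=W_G$.

(2) The symbols of the kernel of $\WW\to W$ form a Poisson vertex ideal $I\subset\AA$ containing $N-n$. Put
\[
E_r(\varphi_1,\dots,\varphi_r)=\sum\varphi_1(x_{i_1},p_{i_1})\cdots\varphi_r(x_{i_r},p_{i_r}),
\]
where the sum is over distinct indices and the $\varphi_j$ are invariants without constant term.

Lift $E_{n+1}(xp,\dots,xp)$ to $a\in\WW$. Then $a^{(n)}$ has order at most $n$. Its charge and fermion number are zero, so its symbol has degree at most $2n$. By Lemma \ref{traces} we can cancel this symbol with an element of $\WW$ of order at most $n$, and repeat. Hence $E_{n+1}(xp,\dots,xp)\in I$.

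As in \eqref{half}, $(Q\tr\varphi)_{(1)}\bQ$ and $(\bQ\tr\varphi)_{(1)}Q$ act on functions of the $x_i,p_i$ as the diagonal vector fields $\varphi_x\partial_p$ and $-\varphi_p\partial_x$. These span all $\mu_m$--invariant vector fields on $\C^2$, and such fields carry $xp$ to any invariant without constant term. Replacing one argument at a time, we find that $I$ contains every $E_{n+1}(\varphi_1,\dots,\varphi_{n+1})$.

By induction $I$ contains all $E_r$ with $r>n$, since $E_{r+1}$ is $\tr\varphi\cdot E_r$ minus a sum of terms $E_r$. The $E_r$ with monomial arguments form a basis of the polynomials in the $\tr\varphi$, and those with $r\le n$ give a basis of $\C[V\times V^*]^G$. So $I$ contains all relations among the traces in that ring.

Choose monomials $\varphi_j$ whose traces generate the ring minimally, and lifts $\Phi_j\in\WW$. Then $\AA/I$ is generated as a differential algebra by the symbols of $\Phi_j,Q\Phi_j,\bQ\Phi_j,Q\bQ\Phi_j$. By induction on the order, these vectors strongly generate $W$. Those $\varphi_j$ with $ew=0$ are the $x^{ml}$ and $p^{ml}$ with $l\le n$. Their lifts are chiral and antichiral primaries, because $e,w\ge0$ and the symbols with $ew=0$ are functions of $x$ or of $p$.

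For $ew>0$, project $\Phi_j$ to the generalized eigenspace of the quadratic Casimir of $\mathfrak{osp}(2|2)$ with eigenvalue $ew$. This changes $\Phi_j$ by descendants, which have lower order. The result has lowest weight, since a lowest weight vector of smaller bidegree $(e',w')$ has eigenvalue $e'w'<ew$.

(3) An ideal of $W$ is bigraded. In a nonzero ideal, take a nonzero bihomogeneous $g$ with $w$ minimal. Its symbol is killed by the modes lowering $w$ of
\begin{equation}\label{frame}
\beta_l,\qquad Q\beta_l,\qquad\tr(x^{m(l-1)+1}\psi'),\qquad\tr(x^{m(l-1)+1}p),\qquad l=1,\dots,n.
\end{equation}
The one--forms and vector fields appearing here are frames on $V^\circ$. Descending induction on $k$ shows in turn that the symbol is independent of the $p^{[k]}$, the $\psi^{[k+1]}$, the $\theta^{[k]}$ and the $x^{[k+1]}$. So $g\in\C[V]^G$, and the ideal contains $\vac$ by Lemma \ref{local}(2). Thus $W$ is simple.

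To see that $W=W_G$, we argue as in \cite{Li94}. The only vectors of bidegree $(1,1)$ in $W_G$ are the multiples of the primary vector $J$. So in the contragredient $W$--module $W_G^*$, the vector dual to $\vac$ is killed by $T$, and generates a copy of $W$. This copy restricts injectively to $W^*$, hence bijectively. Its annihilator is a $W$--submodule of $W_G$ complementary to $W$.

Let $\mathsf d\in\C[V]^G$ be the discriminant. The symbols \eqref{frame} and $\mathsf d^{-1}$ generate the differential algebra $F(V^\circ)^G$, so $\mathsf d_{(-1)}$ is locally nilpotent on $W_G/W$. It is injective on $W_G$. Hence the complement is zero.

(4) By (1), $(V\times V^*)/G$ is a closed subvariety of $X_{W_G}$. By Lemmas \ref{base} and \ref{local}(1), the two agree where $\mathsf d\ne0$. It remains to exclude a component inside $\{\mathsf d=0\}$.

Suppose there is one. Among the points of $V$ over its image in $V/G$, choose $x_0$ with the smallest stabilizer $G'\ne1$. The pullback of the component to $U/G'$ lies over $V^{G'}$. Apply Lemmas \ref{base} and \ref{local}(1) at $x_0$, and let $G_1$ be an irreducible factor of $G'$. By the graded Nakayama lemma, $R_{W_{G_1}}$ is finitely generated and $\cP(W_{G_1})$ is the whole ring of invariants. Moreover $X_{W_{G_1}}$ has a component $X_0$ on which all the $\beta_l$ vanish. Its ideal $\mathfrak p$ is Poisson.

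We claim that $\mathfrak p$ contains every element of nonzero charge. If $G_1=S_k$, then $J$ is a multiple of the bracket of the quadratic chiral and antichiral fields. So $J\in\mathfrak p$, and the claim follows because $J_{(0)}$ is the charge.

Otherwise $G_1=G(m,1,k)$. Let $a$ be antichiral with symbol $\bar g(p)$, and let $f$ be an invariant of degree $d>0$. Then $a_{(0)}^df\in\mathfrak p$ is antichiral, with symbol $d!\,f(\nabla\bar g(p))$. The only common zero of these symbols is $p=0$. So $\mathfrak p$ contains the lift of $\tr p^m$, as well as $\tr x^m$.

Let $\varphi$ be a monomial of nonzero charge. Then $\tr\varphi$ is a bracket with $\tr x^m$ or with $\tr p^m$. Modulo $T\tr\cL_m$, the symbol $\tr Q\bQ\varphi$ is a multiple of the bracket of $\tr\varphi_{xp}$ with $\tr Q\bQ(xp)^2$, as one sees from the coefficients of $\theta\psi'$. So both symbols have lifts in $\mathfrak p$. Arbitrary lifts of generators of the $\C[T]$--module $\tr\cL_m$ generate $R_{W_{G_1}}$, and the odd ones are nilpotent. This proves the claim.

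Lemma \ref{decay} now applies to $W_{G_1}$ and $X_0$. It contradicts Lemma \ref{local}(2) for a high power $g$ of $\beta_1$.
\end{proof}

\begin{rem}\hfill
\begin{enumerate}
\item By construction $W_G$ is killed by the operators $\theta_{i(0)}$. For $n=1$ this operator is a multiple of $\oint b\,\beta^{1/m-1}$, the screening operator considered in \cite{Ad,BMR}.
\item The definition of $W_G$ and Lemma \ref{local} apply to every complex reflection group. The traces and the superfield of Lemma \ref{O} are special to $G(m,1,n)$, and we make no claim about the conjecture for other groups.
\end{enumerate}
\end{rem}

\end{document}
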